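# How many zeros of a non-Gaussian random polynomial are real?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edelman and Kostlan showed that a polynomial of degree $n$ with independent standard normal coefficients has on average $\frac2\pi\log n+C+\frac2{\pi n}+O(n^{-2})$ real zeros. For other coefficient laws, the best known result is $\frac2\pi\log n+C_\xi+o(1)$, under a $(2+\varepsilon)$-moment condition. We prove this under finite variance alone, and show that it can fail just beyond that hypothesis. For every centered law with more than four moments we then determine the expansion through order $1/n$. For lattice laws it contains an explicit term of order $n^{-3/4}$, whose sign for $\pm1$ coefficients alternates with $n$. Under Cramér's condition and with all moments finite, we obtain a complete asymptotic expansion.

## 1. Results

Let $\xi_0,\xi_1,\dots$ be independent copies of a real random variable $\xi$. Let $N_n$ be the number of real zeros, with multiplicity, of $P_n(x)=\sum_{k=0}^n\xi_kx^k$, with $N_n=0$ if $P_n\equiv0$. Except in Theorem 1(b), we assume $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$.

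### Previous results

For Gaussian $\xi$ write $E_n=\mathbb EN_n$. Refining Kac [K], Edelman and Kostlan [EK, Theorem 2.2] proved
$$E_n=\frac2\pi\log n+0.6257\ldots+\frac{2}{\pi n}+O(n^{-2}).\tag{1}$$
Wilkins [W] had earlier shown that $E_n-\frac2\pi\log(n+1)$ has a complete asymptotic expansion in powers of $1/(n+1)$.

Ibragimov and Maslova [IM] proved $\mathbb EN_n\sim\frac2\pi\log n$ for centered laws in the domain of attraction of the normal law. H. Nguyen, O. Nguyen and Vu [NNV] showed that the error is $O(1)$ if $\mathbb E|\xi|^{2+\varepsilon}<\infty$. The formula
$$\mathbb EN_n=\frac2\pi\log n+C_\xi+o(1)\tag{2}$$
was proved by Do, H. Nguyen and Vu [DNV] for two classes of laws. Lam and O. Nguyen [LN] proved it for all laws with a finite $(2+\varepsilon)$-th moment. To my knowledge this is the best previous result, and no term beyond the constant was known for any non-Gaussian law.

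### New results

**Theorem 1.**

(a) *Formula (2) holds for every $\xi$ with mean $0$ and variance $1$. If $\mathbb E|\xi|^s<\infty$ for some $s>2$, the error is $O(n^{-\min(s/2-1,\,3/4)+\varepsilon})$ for every $\varepsilon>0$.*

(b) *Let $\xi$ have density $|x|^{-3}\mathbf 1_{|x|\ge1}$. Then $\mathbb EN_n-\frac2\pi\log n\sim c\log\log n$ for some $c>0$.*

The law in (b) is symmetric, has all moments of order less than $2$, and lies in the domain of attraction of the normal law.

Let $\varphi(\theta)=\mathbb Ee^{i\theta\xi}$, and let $\kappa_j$ be the cumulants of $\xi$, so that $\kappa_3=\mathbb E\xi^3$ and $\kappa_4=\mathbb E\xi^4-3$. Fix a sufficiently small $\theta_0>0$ and put
$$\Lambda_n=\frac{c_*}{(n+1)^{1/4}}\int_{\theta_0}^\infty\frac{\mathbb E\cos(\theta P_n(1))+\mathbb E\cos(\theta P_n(-1))}{\theta^{3/2}}\,d\theta,\qquad c_*=\frac{2^{5/4}\,\Gamma(3/4)}{5^{1/4}\,\pi^{3/2}}.$$
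Changing $\theta_0$ changes $\Lambda_n$ by an exponentially small amount.

**Theorem 2.** *If $\mathbb E|\xi|^s<\infty$ for some $s>4$, then for every $\varepsilon>0$*
$$\mathbb EN_n=\frac2\pi\log n+C_\xi+\Lambda_n+\Big(\frac2\pi+A\kappa_4+B\kappa_3^2\Big)\frac1n+O\big(n^{-\frac{5s}{4s+4}+\varepsilon}\big).$$
*Here $A$ and $B$ are the absolute constants defined in (19). With $\rho=\sqrt{1-\tau^2/\sinh^2\tau}$,*
$$A=-\frac1{24\pi}\left(9+\int_0^\infty\Big(\frac1{\tau\rho}-\frac{\sqrt3}{\tau^2}-\frac1{1+\tau}\Big)d\tau\right)<0.\tag{3}$$

Since $s>4$, the error is $o(1/n)$. Since $A\neq0$, the coefficient $2/\pi$ of $1/n$ in (1) is not universal.

We will also show that $\Lambda_n=O(n^{-3/4})$ always, and that $\Lambda_n=o(n^{-3/4})$ for non-lattice laws. Under *Cramér's condition* $\limsup_{\theta\to\infty}|\varphi(\theta)|<1$, it is exponentially small. If $\xi$ takes values in $x_0+h\mathbb Z$ with $h$ maximal, and $\iota\in\{0,1\}$ is the residue of $n+1$ modulo $2$, then
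$$\Lambda_n=\frac{c_*h^{3/2}}{2\pi n^{3/4}}\sum_{j\ge1}\frac{\cos(2\pi j(n+1)x_0/h)+\cos(2\pi j\iota x_0/h)}{j^{3/2}}+O(n^{-5/4}).\tag{4}$$
Taking $h=2$ and $x_0=1$ gives the following.

**Corollary.** *For uniform $\pm1$ coefficients,*
$$\mathbb EN_n=\frac2\pi\log n+C_\xi+\frac{\lambda_n}{n^{3/4}}+\frac{2/\pi-2A}{n}+O(n^{-5/4+\varepsilon}),$$
*where $\lambda_n=\lambda$ for odd $n$, $\lambda_n=-(1-2^{-1/2})\lambda$ for even $n$, and*
$$\lambda=2^{11/4}\,5^{-1/4}\,\pi^{-5/2}\,\Gamma(3/4)\,\zeta(3/2)\approx0.823.$$

**Theorem 3.** *If $\xi$ has all moments and satisfies Cramér's condition, there is a complete asymptotic expansion*
$$\mathbb EN_n\sim\frac2\pi\log n+C_\xi+\sum_{j\ge1}d_jn^{-j}.$$
*Each $d_j$ is a polynomial in the cumulants of $\xi$ and may depend on the parity of $n$. It does not depend on the parity when $\xi$ is symmetric.*

### Method

Edelman and Kostlan identify $\pi E_n$ with the length of a spherical curve. We add a curvature term that makes their formula exact for each individual polynomial, and analyze that term by Fourier inversion.

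The exact formula is a Prüfer-angle identity, related to the closed Kac–Rice formulas of Angst and Poly [AP]. Edgeworth expansions were used for other ensembles in [BCP, DNN]. Comparing different degrees, and the lacunary argument in Lemma 5, follow [DNV]. The idea of excluding double zeros by conditioning on an initial block of coefficients is due to Michelen and Yakir [MY]; we need a quantitative version. The differencing in Lemma 7 is in the spirit of Konyagin and Schlag [KS].

### Conventions

Put $m=n+1$, assumed large. Let $s\ge2$ satisfy $\mathbb E|\xi|^s<\infty$, and fix a sufficiently small $\varepsilon>0$. Constants may depend on $\xi$, $s$ and $\varepsilon$.

We write $X\lessapprox Y$, or $X=O^*(Y)$, if $X=O(m^{C_0\varepsilon}Y)$ with $C_0$ independent of $\varepsilon$. A quantity or probability is *negligible* if it is $O(m^{-C})$ for every $C$. Throughout,
$$T_m=m^{\varepsilon-1},\qquad T\in[T_m,2T_m],\qquad\tau=mt.$$

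## 2. A curvature correction to the length formula

Fix $\sigma=\pm1$ and put $\eta_k=\sigma^k\xi_k$. The zeros of $P_n$ with sign $\sigma$ correspond to the real zeros of
$$f(t)=\eta\cdot v(t),\qquad v(t)=(e^{-kt})_{0\le k<m}.$$
Apply Gram–Schmidt to $v,v',v''$, obtaining orthogonal vectors $v,v'_\perp,v''_\perp$ with normalizations $e_0,e_1,e_2$. Then
$$e_0'=\alpha e_1,\qquad e_1'=-\alpha e_0+\beta e_2,\qquad\alpha=\frac{|v'_\perp|}{|v|},\qquad\beta=\frac{|v''_\perp|}{|v'_\perp|}.\tag{5}$$
In this variable, the length formula [EK, Theorem 2.1] reads
$$E_n=\frac2\pi\int_{\mathbb R}\alpha\,dt,\qquad\alpha^2=\frac1{4\sinh^2t}-\frac{m^2}{4\sinh^2mt}.\tag{6}$$
Put $X_j=\eta\cdot e_j$ and $r=(X_0^2+X_1^2)^{1/2}$. Let $\Theta=\arctan(X_1/X_0)$, with $\Theta=0$ when $X_0=0$.

**Lemma 4.** *If $r>0$ on $[-T,T]$ and $f(\pm T)\ne0$, then*
$$\pi\,\#\{|t|\le T:f(t)=0\}=\int_{-T}^T\Big(\alpha-\beta\frac{X_0X_2}{r^2}\Big)dt+\Theta(T)-\Theta(-T).$$

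*Proof.* By (5), the integrand equals $-\Theta'$ away from the zeros. At each zero, $X_1/X_0=X_0'/(\alpha X_0)$ passes from $-\infty$ to $+\infty$, so $\Theta$ jumps by $\pi$. ∎

Reversing the order of the coordinates sends $e_j(t)$ to $(-1)^je_j(-t)$. It preserves the law of $\eta$ up to a global sign. Hence $\alpha$ and $\beta$ are even, and the process $(X_0,-X_1,X_2)(-t)$ has the law of $\pm(X_0,X_1,X_2)(t)$. It therefore suffices to study $t\ge0$. Define
$$D_m=\mathbb E\#\{t\in\mathbb R:f(t)=0\}-\frac1\pi\int_{\mathbb R}\alpha,$$
$$G_m(T)=\mathbb E\#\{t>T:f(t)=0\}+\frac1\pi\mathbb E\Theta(T)-\frac1\pi\int_T^\infty\alpha.$$
The expected multiplicity of $x=0$ is a constant up to an exponentially small error. Thus
$$\mathbb EN_n=E_n+D_m^{\sigma=1}+D_m^{\sigma=-1}+\text{constant}+\text{negligible}.\tag{7}$$

For $0\le t\le2T_m$, put $L=\min(m,1/t)$, so that $L\ge m^{1-\varepsilon}/2$. The Gram matrix of the three vectors $L^{-1/2}(k/L)^je^{-kt}$, $j=0,1,2$, has eigenvalues $\asymp1$; the terms with $k<L$ give the lower bound. Consequently
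$$e_j(k)=L^{-1/2}Q_j(k/L)e^{-kt},\qquad|e_j(k)|\lesssim L^{-1/2}e^{-k/(2L)},\qquad\alpha,\beta\asymp L.\tag{8}$$
Here $Q_j$ is a polynomial of degree $j$ with bounded coefficients and with leading coefficient bounded away from zero.

## 3. Zeros away from $\pm1$

In this section $K=\lfloor m^{\varepsilon/3}\rfloor$ and $M=e^K$.

**Lemma 5.** *There are constants $c>0$ and $q>1$ with the following property. Let $0<x\le e^{-T}$, $m/3\le l\le m$, $j\geq 0$ and $Y=\sum_{k<l}\eta_{j+k}x^k$. Then for every real $y$,*

(a) $\mathbb P(|Y-y|\le x^{l/3})\le e^{-cm^\varepsilon}$,

(b) $\mathbb P(|Y-y|\le(x/q)^K)\le e^{-cK}$.

*Proof.* Realize each $\xi_k$ as $\frac12(\xi'+\xi'')\pm\frac12|\xi'-\xi''|$, using two independent copies of $\xi$ and a fair sign. Call the index *good* if $u_1\le\frac12|\xi'-\xi''|\le u_2$. Choose $0<u_1\le1\le u_2$ so that this has probability $p>0$.

Put $q=3u_2/u_1$, and let $d$ be the least integer with $x^d\le1/q$. Then $d\lesssim1/T$ and $x^d\ge x/q$.

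Let $N\le l/d$. Condition on everything except the signs of the good terms among $k=0,d,\dots,(N-1)d$. The amplitudes of these signs decrease successively by a factor of at least $3$, and the smallest is at least $3x^{Nd}$. So different sign choices give values of $Y$ at least $3x^{Nd}$ apart. Averaging over the set of good indices gives
$$\mathbb P(|Y-y|\le x^{Nd})\le(1-p/2)^N.$$
Take $N=\lfloor l/(3d)\rfloor$ for (a) and $N=K$ for (b). ∎

**Proposition 6.** *For $m\le m'\le2m$, the difference $G_{m'}(T)-G_m(T)$ is negligible.*

*Proof.* The zero counts are at most $2m$, so we may discard negligible events. Assume that $\sum_{k<2m}(k+1)|\xi_k|\le M$, and that $|\xi_j|\ge c$ for some $1\le j\le K$.

Write $p_l(x)=\sum_{k<l}\eta_kx^k$. Take $l=\lfloor m/2\rfloor$ and set
$$\mathcal A=x^{-l}p_l,\qquad\mathcal B=x^{-l}(p_m-p_l),\qquad\mathcal C=x^{-l}(p_{m'}-p_m).$$
The set
$$\mathcal U=\{x\in(0,e^{-T}]:|\mathcal A(x)|\le M,\ |\mathcal A'(x)|\le M\}$$
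depends only on $p_l$. The rational function $\mathcal A$ has degree $O(m)$ and a pole at $0$. Hence $\mathcal U$ is a union of $O(m)$ compact intervals $J$. Let $x_J$ be the right endpoint of $J$.

*Step 1: outside a negligible event, $|J|\le(x_J/M)^K$ for all $J$.*

On $\mathcal U$ we have $|p_l(x)|\le Mx^l\le x^{l/3}$. Lemma 5(a) and Fubini's theorem give $\mathbb E|\mathcal U|\le e^{-cm^\varepsilon}$. By Markov's inequality we may assume $|\mathcal U|\le M^{-3K}$. This settles the case $x_J\ge M^{-2}$.

If $x_J<M^{-2}$, then on $J$
$$|p_l^{(j)}(x)|/j!\ge|\xi_j|-M\sum_{i\ge1}(mx)^i\ge c/2.$$
Taking a $j$-th finite difference with step $|J|/j$ gives $(|J|/j)^j\,j!\,c/2\le2^jMx_J^l$. Hence
$$|J|\le2e\,x_J^{l/(2K)}\le x_J^{2K}\le(x_J/M)^K.$$

*Step 2: there are no multiple zeros along a homotopy.*

Condition on $p_l$ and apply Lemma 5(b) to $\mathcal B$ at the $O(m)$ points $x_J$. Outside a negligible event,
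$$|\mathcal A(x_J)+\mathcal B(x_J)|>(x_J/q)^K\quad\text{for all }J.$$
Suppose that $\mathcal A+\mathcal B+y\,\mathcal C$ has a multiple zero in $(0,e^{-T}]$ for some $y\in[0,1]$. The function $\mathcal B+y\,\mathcal C$ and its derivative are bounded by $M$, so this zero lies in some $J$. The whole sum is $2M$-Lipschitz on $J$. Therefore
$$|\mathcal A(x_J)+\mathcal B(x_J)|\le2M|J|+Mx_J^{m-l}<(x_J/q)^K,$$
a contradiction.

*Step 3: conclusion.*

By Lemma 5(a) we may assume $|p_m(e^{-T})|>e^{-mT/3}$, whereas $|p_{m'}-p_m|\le Me^{-mT}$ at that point. So no zero of the homotopy crosses $e^{-T}$. None approaches $0$, because $\mathcal A$ has a pole there. Thus $p_m$ and $p_{m'}$ have equally many zeros in $(0,e^{-T})$.

Next, $X_1/X_0=\alpha^{-1}(f'/f-|v|'/|v|)$. At $t=T$ we have $\alpha\geq1$ and $|f'/f|\le Me^{mT/3}$. Replacing $m$ by $m'$ changes $f'/f$ by $O(M^2e^{-mT/3})$, and changes $\alpha$ and $|v|'/|v|$ by $O(me^{-mT})$. So $\Theta(T)$ changes negligibly. By (6), so does $\int_T^\infty\alpha$. ∎

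## 4. The Fourier integral

We regularize the curvature term at scale $1/R$. In general we take $R=m^{3/2-4\varepsilon}$. In the proof of Theorem 3, called the *Cramér case* below, we take $R=m^s$. Put
$$g_m(t)=-\frac\beta\pi\,\mathbb E\Big[\frac{X_0X_2}{r^2}\big(1-e^{-R^2r^2/2}\big)\Big].$$
For $x\in\mathbb R^2$,
$$\frac{x}{|x|^2}\big(1-e^{-R^2|x|^2/2}\big)=\frac1{2\pi}\int_{\mathbb R^2}\frac{w}{|w|^2}\sin(w\cdot x)\,e^{-|w|^2/(2R^2)}\,dw,$$
because both sides are smooth radial vector fields with divergence $R^2e^{-R^2|x|^2/2}$.

For $w=(w_0,w_1)$, put $a=w_0e_0+w_1e_1$ and
$$\Phi=\prod_k\varphi(\sigma^ka_k),\qquad\dot\Phi=\frac{\partial}{\partial z}\Big|_{z=0}\prod_k\varphi\big(\sigma^k(a_k+ze_2(k))\big)=i\,\mathbb E\big[X_2e^{i\eta\cdot a}\big].$$
Then
$$g_m(t)=\frac{\beta}{2\pi^2}\int_{\mathbb R^2}\frac{w_0}{|w|^2}\operatorname{Re}\dot\Phi\;e^{-|w|^2/(2R^2)}\,dw.\tag{9}$$
Split this as $g_m^{\rm lo}+g_m^{\rm hi}$, according to whether $|w|\le m^\varepsilon$ or $|w|>m^\varepsilon$.

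Let $\psi=(1-|\varphi|^2)^{1/2}$. With $\xi'$ an independent copy of $\xi$, we have $\psi(\theta)=\sqrt2\,\|\sin(\theta(\xi-\xi')/2)\|_2$. So $\psi$ is even and subadditive, and $\psi(\theta)\le|\theta|$. We take $\theta_0$ so small that $\psi(\theta)\ge|\theta|/2$ for $|\theta|\le2\theta_0$. By subadditivity,
$$\{\psi\le\delta\}\text{ meets any interval of length }\theta_0\text{ in a set of diameter at most }4\delta.\tag{10}$$

Put $S=\sum_k\psi(a_k)^2$. Then $|\Phi|\le e^{-S/2}$ and $|\dot\Phi|\le\min(1,C\sqrt m\,e^{-S/2})$. So, up to a negligible error, the only frequencies contributing to $g^{\rm hi}_m$ are those in the *resonant set*
$$\mathcal R_t=\{w:m^\varepsilon<|w|\le m^\varepsilon R,\ S\le m^\varepsilon\}.$$

For $\tau\le1$ we use the following coordinates. Put $\mathbf o=m^{-1/2}(1,\dots,1)$, $c_j=\mathbf o\cdot e_j$ and $\nu=(c_0^2+c_1^2)^{1/2}\asymp1$. Set
$$U=a\cdot\mathbf o=c_0w_0+c_1w_1,\qquad Y=(c_0w_1-c_1w_0)/\nu,\qquad b=a-U\mathbf o.$$
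Then
$$dw=\frac{dU\,dY}{\nu},\qquad\sum_kb_k=0,\qquad|b|^2=|w|^2-U^2=(\nu^{-2}-1)U^2+Y^2.\tag{11}$$
Let $\Omega$ be the set of $(\tau,U,Y)$ with $\tau\ge0$ and
$$\theta_0\sqrt m\le|U|\le m^\varepsilon R,\qquad\psi(U/\sqrt m)\le m^{\varepsilon-1/2},\qquad\tau^2|U|\le m^\varepsilon,\qquad|Y|\le m^\varepsilon.$$

**Lemma 7.** *Let $0\le t\le2T_m$. In the Cramér case, and also whenever $\tau\ge1$, the set $\mathcal R_t$ is empty. Otherwise $w\in\mathcal R_t$ implies $(\tau,U,Y)\in\Omega$. Moreover, for $\tau\le1$ the sequence $b$ has supremum and total variation $O(|b|/\sqrt m)$.*

*Proof.* Under Cramér's condition, $\psi(\theta)\gtrsim\min(1,|\theta|)$. Since $\max|a_k|\lesssim|w|/\sqrt L$ and $|a|=|w|$, this gives $S\gtrsim\min(L,|w|^2)$. Hence $\mathcal R_t$ is empty.

In the general case put $\bar\tau=tL=\min(\tau,1)$. By (8), $a_k=L^{-1/2}h(k/L)$, where $h(y)=(p+qy)e^{-\bar\tau y}$ and $|p|+|q|\asymp|w|$. Put
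$$V=|q-\bar\tau p|+\bar\tau|q|,\qquad\text{so that}\qquad\bar\tau^2|w|\lesssim V\lesssim|w|.$$
Since $h'(y)=(q-\bar\tau p-\bar\tau qy)e^{-\bar\tau y}$, we have $|h'|\le V$ on $[0,1]$. On one of the intervals $[0,\frac14]$ and $[\frac34,1]$, the function $h'$ has constant sign and $|h'|\gtrsim V$. For $\tau\le1$ these facts give $V\asymp|b|$ and the last assertion of the lemma.

Let $|w|\le m^\varepsilon R$, so that $V=o(L^{3/2})$. Take the largest integer $d\ge1$ with $d\le L/10$ and $dV\le\theta_0L^{3/2}$. For $\gtrsim L$ indices $k$,
$$dVL^{-3/2}\lesssim|a_{k+d}-a_k|\le\theta_0.$$
By subadditivity,
$$4S\ge\sum_k\psi(a_{k+d}-a_k)^2\gtrsim d^2V^2L^{-2}\gtrsim\min(L,V^2).$$
Thus $w\in\mathcal R_t$ forces $V\lesssim m^{\varepsilon/2}$. For $\tau\ge1$ this contradicts $|w|>m^\varepsilon$.

For $\tau\le1$ it gives the bounds on $\tau^2|U|$ and $|Y|$, and also $\max|b_k|\lesssim m^{(\varepsilon-1)/2}$. Some $k$ has $\psi(a_k)\le m^{(\varepsilon-1)/2}$. Hence $\psi(U/\sqrt m)\le\psi(a_k)+\psi(b_k)\le m^{\varepsilon-1/2}$. Finally, if $|U|<\theta_0\sqrt m$, then all $|a_k|\le2\theta_0$, so $S\ge|w|^2/4>m^\varepsilon$, a contradiction. ∎

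Let $R=m^{3/2-4\varepsilon}$. By (10), on $\Omega$ the variable $|U|$ is confined to intervals of length $4m^\varepsilon$. The $j$-th of them lies at $|U|\asymp j\sqrt m$, where $1\le j\lesssim m$. Also $\tau\lessapprox|U|^{-1/2}$. Summing over $j$ gives
$$|\Omega|\lessapprox m^{1/4},\qquad\int_\Omega\frac{d\tau\,dU\,dY}{|U|}\lessapprox m^{-3/4},\qquad\int_0^{T}|g_m^{\rm hi}|\,dt\lessapprox m^{-3/4}.\tag{12}$$
The last bound follows from the second, together with (9) and $|\dot\Phi|\le1$.

## 5. The cost of regularization

**Proposition 8.** *With $\Delta=(mR)^{-s/(2s+2)}$,*
$$D_m=2G_m(T)+2\int_0^Tg_m\,dt+O^*(\Delta).$$

Note that $\Delta\lessapprox m^{-5s/(4s+4)}$ in general, and $\Delta=m^{-s/2}$ in the Cramér case.

*Proof.* Let $\mathcal E$ be the difference of the two sides in Lemma 4 after $X_0X_2/r^2$ is multiplied by $1-e^{-R^2r^2/2}$. It is defined for every realization. By the reversal symmetry, it suffices to prove $\mathbb E|\mathcal E|\lessapprox\Delta$. We give the estimates on $[0,T]$; those on $[-T,0]$ follow by symmetry.

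For $1/R\le r_0\le1$, Fourier inversion of a Gaussian gives
$$\mathbb P(r(t)\le r_0)\lesssim\mathbb Ee^{-r^2/(2r_0^2)}\lesssim r_0^2\int|\Phi|e^{-r_0^2|w|^2/2}dw\lessapprox r_0^2(1+|\mathcal R_t|).\tag{13}$$

*Step 1: crude bounds on $\mathcal E$.*

Put $F_j=m^{-1/2-j}f^{(j)}$. By (8), $(X_0,X_1,X_2)$ and $(F_0,F_1,F_2)$ are related by a triangular matrix which, with its inverse, is $O^*(1)$. Since $F_j'=mF_{j+1}$,
$$\beta\frac{|X_0X_2|}{r^2}\lessapprox m+\Big|\frac d{dt}\arctan\frac{F_1}{F_0}\Big|.$$
By the area formula, the integral of the last term over $[0,T]$ is at most $\int_0^\pi Z_\omega\,d\omega$. Here $Z_\omega$ counts the zeros of $F_0\sin\omega-F_1\cos\omega$ in $[0,T]$. These functions are polynomials of degree less than $m$ in $e^{-t}$. Hence $|\mathcal E|\lessapprox m$ always.

By Jensen's formula, centered at a maximum point of $|F|$ on $|t|\le T$, an entire function $F$ has at most
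$$C\log\Big(\max_{|t|\le4T}|F|\Big/\max_{|t|\le T}|F|\Big)$$
zeros in the complex disc $|t|\le T$. Outside a negligible event, $|F_0|,|F_1|\le e^{9m^\varepsilon}$ on $|t|\le4T$. By (13) and Lemma 7, outside an event of probability $O^*(R^{-2})$ we also have $|F_0|+|F_1|\gtrsim1/R$ at $t=1/m$.

When both bounds hold, $Z_\omega\lesssim m^\varepsilon+\log(1/|\sin(\omega-\omega_0)|)$ for some $\omega_0$. Cauchy's estimate gives $\max_{|t|\le T}|F_0|\gtrsim1/R$, so $f$ has $O(m^\varepsilon)$ zeros in $|t|\le T$. Thus $|\mathcal E|\lessapprox1$ outside an event of probability $O^*(R^{-2})$.

*Step 2: $\mathcal E$ is usually negligible.*

The Marcinkiewicz–Zygmund inequality gives $\|F_j(t)\|_s\lesssim1$ for $t\ge0$. Also
$$\sup_{[0,T]}|F_j|\le|F_j(0)|+m\int_0^T|F_{j+1}|.$$
Hence $\mathbb P(\sup_{[0,T]}|X_2|>M_1)\lessapprox M_1^{-s}$. Take $M_1=(mR)^{1/(2s+2)}$, so that $M_1^{-s}=\Delta$. Put $r_0=m^\varepsilon/R$.

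By (5), $|r'|\le\beta|X_2|$. Suppose $\sup|X_2|\le M_1$ and $\min r\le r_0$ on $[0,T]$. Then $r\le2r_0$ on a subinterval of length $\gtrsim r_0/(mM_1)$. By (12), (13) and Lemma 7, this has probability
$$\lesssim\frac{mM_1}{r_0}\int_0^T\mathbb P(r\le2r_0)\,dt\lessapprox\frac{M_1}{R}\Big(1+m\int_0^T|\mathcal R_t|\,dt\Big)\lessapprox\frac{M_1}{\sqrt{mR}}=\Delta.$$
So, outside an event of probability $O^*(\Delta)$, we have $r>r_0$ and $|X_2|\le M_1$ on $[-T,T]$, and $f(\pm T)\ne0$ by Lemma 5. Lemma 4 then shows that $\mathcal E$ is negligible.

Together the two steps give $\mathbb E|\mathcal E|\lessapprox\Delta+mR^{-2}\lesssim\Delta$. ∎

Let $\bar g$ be any bounded measurable function near $t=0$, independent of $m$. Put $H_m=G_m(T_m)+\int_0^{T_m}\bar g$. Proposition 8 gives
$$D_m=2H_m+2\int_0^{T_m}(g_m^{\rm lo}-\bar g)+2\int_0^{T_m}g_m^{\rm hi}+O^*(\Delta).\tag{14}$$
For $m\le m'\le2m$, apply Proposition 8 to $m'$ with both $T=T_{m'}$ and $T=T_m$. By Proposition 6 and Lemma 7,
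$$H_{m'}-H_m=\int_{T_{m'}}^{T_m}(g_{m'}^{\rm lo}-\bar g)+O^*(\Delta).\tag{15}$$

## 6. Convergence under finite variance

Put $\delta(L)=\mathbb E\min(L^{-1/2}|\xi|^3,L^{1/2}|\xi|)$. The minimum is at most $\xi^2$, so $\delta(L)\to0$ by dominated convergence. By Fubini's theorem,
$$\int_0^\infty\delta(L)\frac{dL}L=4\,\mathbb E\xi^2<\infty.$$
Split $\varphi'(\theta)=i\,\mathbb E\,\xi(e^{i\theta\xi}-1)$ at $|\xi|=\sqrt L$, and use $\varphi'/\varphi=\varphi'+O(|\theta|^3)$. For small $\theta$ and large $L$ this gives
$$(\log\varphi)'(\theta)=-\theta\,\mathbb E\big[\xi^2\mathbf 1_{|\xi|\le\sqrt L}\big]+O\big((L^{1/2}\theta^2+L^{-1/2})\,\delta(L)\big).$$
For $|w|\le m^\varepsilon$ all $a_k$ are small. Hence $|\Phi|\le e^{-|w|^2/8}$ and
$$\dot\Phi=\Phi\sum_ke_2(k)\,\sigma^k(\log\varphi)'(\sigma^ka_k).$$
The linear term contributes exactly zero, because $e_2\cdot a=0$. By (8),
$$|\dot\Phi|\lesssim(1+|w|^2)e^{-|w|^2/8}\delta(L),\qquad\text{so}\qquad|g_m^{\rm lo}|\lesssim L\,\delta(L).$$
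Take $\bar g=0$ and $s=2$. Then (15) gives
$$|H_{m'}-H_m|\lesssim\int_{1/T_m}^{1/T_{m'}}\delta(L)\frac{dL}L+m^{-1/2}\qquad(m\le m'\le2m).$$
Summing along $m,2m,4m,\dots$ shows that $(H_m)$ is a Cauchy sequence. Also
$$\int_0^{T_m}|g_m^{\rm lo}|\lesssim\delta(m)+\int_{1/T_m}^m\delta(L)\frac{dL}L\longrightarrow0.$$
By (12) and (14), $D_m$ converges. With (1) and (7), this proves (2) under finite variance.

## 7. Low frequencies

Let $s>2$. Taylor's formula gives $\log\varphi(\theta)=\sum_{2\le j<s}\kappa_j(i\theta)^j/j!+O(|\theta|^s)$, with remainder $O(|\theta|^{s-1})$ after one differentiation. Put $\Pi_j=\sum_k\sigma^{jk}(a_k+ze_2(k))^j$, and note that $\Pi_2=|w|^2+z^2$. For $|w|\le m^\varepsilon$ we obtain
$$\dot\Phi=e^{-|w|^2/2}\,\frac{\partial}{\partial z}\Big|_{z=0}\exp\Big(\sum_{3\le j<s}\frac{i^j\kappa_j}{j!}\Pi_j\Big)+O^*(m^{1-s/2}).$$
Give $\Pi_j$ weight $j-2$ and expand the exponential. By (8), a term of total weight $p$ is $O^*(m^{-p/2})$. Terms of odd weight are purely imaginary, so they do not contribute to (9). Therefore
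$$g_m^{\rm lo}=\sum_{1\le j<s/2-1}g_{m,j}+O^*(m^{2-s/2}+mR^{-2}).\tag{16}$$
Here $g_{m,j}$ is obtained by inserting the terms of weight $2j$ into (9) and integrating over $\mathbb R^2$ without the cutoff. It equals $\beta$ times a fixed polynomial in the cumulants and in the sums
$$\Sigma_{i_0i_1i_2}=\sum_k\sigma^{(i_0+i_1+i_2)k}\,e_0(k)^{i_0}e_1(k)^{i_1}e_2(k)^{i_2}.$$

**Lemma 9.** *There is a function $\bar g_j$, bounded near $0$ and independent of $m$, such that $g_{m,j}-\bar g_j$ is negligible on $[T_m,2T_m]$. For each parity of $m$ there is an asymptotic expansion*
$$\int_0^{T_m}(g_{m,j}-\bar g_j)\,dt\sim\sum_{i\ge j}d_{ij}m^{-i}.$$

*Proof.* By (8), $L^{j-1}g_{m,j}$ is a fixed function of finitely many sums
$$\frac1L\sum_{k<m}\varsigma^k\Big(\frac kL\Big)^pe^{-qkt}=(-\partial_y)^p\,\frac{1-\varsigma^me^{-my/L}}{L(1-\varsigma e^{-y/L})}\bigg|_{y=qtL},\qquad q\ge2,\quad\varsigma=\sigma^q.$$
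This function is holomorphic near the closure of the set of values taken, because the Gram matrices are uniformly positive definite. Fix the parity of $m$ and put $h=1/m$.

For $\tau\le1$ the fraction is $h(1-\varsigma^me^{-y})/(1-\varsigma e^{-hy})$, and $y=q\tau$. Hence $g_{m,j}=h^{j-1}\mathcal G(h,\tau)$, where $\mathcal G$ is holomorphic in $h$ and bounded on a fixed disc about $0$, uniformly in $\tau\in[0,1]$.

For $\tau\ge1$ the fraction is $t(1-\varsigma^me^{-\tau y})/(1-\varsigma e^{-ty})$, and $y=q$. Hence $g_{m,j}=t^{j-1}\mathcal H(t,\tau)$, where $\mathcal H$ is holomorphic in $t$ on a fixed disc about $0$. On that disc, $\mathcal H(t,\tau)-\mathcal H(t,\infty)=O(e^{-\tau})$.

Put $\bar g_j(t)=t^{j-1}\mathcal H(t,\infty)$, which does not depend on the parity. The first assertion follows. The integral in the second equals $h^j$ times
$$\int_0^1\big(\mathcal G(h,\tau)-\tau^{j-1}\mathcal H(h\tau,\infty)\big)d\tau+\int_1^{m^\varepsilon}\tau^{j-1}\big(\mathcal H(h\tau,\tau)-\mathcal H(h\tau,\infty)\big)d\tau.\tag{17}$$
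Expand in the first argument to any order $N$. In the second integral, the Taylor coefficients of the bracket are $O(e^{-\tau})$ and the remainder is $O((h\tau)^Ne^{-\tau})$, by Cauchy's estimates. So we may integrate term by term and extend the range to $\infty$. ∎

### The coefficient of $1/m$

The weight-two part of $e^{|w|^2/2}\dot\Phi$ is
$$\frac{\kappa_4}6\sum_ka_k^3e_2(k)-\frac{\kappa_3^2}{12}\Big(\sum_k\sigma^ka_k^3\Big)\Big(\sum_k\sigma^ka_k^2e_2(k)\Big).$$
Integrate in polar coordinates; the two radial integrals equal $2$ and $8$. The result is
$$g_{m,1}=\frac{\kappa_4}{8\pi}\,\mathfrak a-\frac{\kappa_3^2}{24\pi}\,\mathfrak b,\tag{18}$$
where $\mathfrak a=\beta(\Sigma_{301}+\Sigma_{121})$ and
$$\mathfrak b=\beta\big[(5\Sigma_{300}+3\Sigma_{120})\Sigma_{201}+(\Sigma_{300}+3\Sigma_{120})\Sigma_{021}+(6\Sigma_{210}+2\Sigma_{030})\Sigma_{111}\big].$$

Setting $h=0$ in (17) turns ordinary sums into integrals and makes alternating sums vanish. So, for the rest of this section, let $e_j,\alpha,\beta$ be the Frenet data of the curve $\tau\mapsto e^{-\tau y}$ in $L^2([0,1],dy)$. Let $\Sigma_{i_0i_1i_2}=\int_0^1e_0^{i_0}e_1^{i_1}e_2^{i_2}\,dy$, and define $\mathfrak a(\tau)$ and $\mathfrak b(\tau)$ by the formulas above.

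Both signs $\sigma$ contribute to the $\kappa_4$ term, and only $\sigma=1$ contributes to the $\kappa_3^2$ term. Hence $\sum_\sigma2d_{11}=A\kappa_4+B\kappa_3^2$, where
$$A=\frac1{2\pi}\int_0^\infty\big(\mathfrak a(\tau)-\mathfrak a(\infty)\big)d\tau,\qquad B=-\frac1{12\pi}\int_0^\infty\big(\mathfrak b(\tau)-\mathfrak b(\infty)\big)d\tau.\tag{19}$$

To evaluate $A$, substitute $\beta e_2=e_1'+\alpha e_0$:
$$\mathfrak a=\big(\Sigma_{310}+\tfrac13\Sigma_{130}\big)'+\tfrac13\alpha\,(3\Sigma_{400}-6\Sigma_{220}-\Sigma_{040}).$$
The differentiated function vanishes at $0$ by symmetry. By scaling, it equals a constant times $\tau$, plus $o(1)$, at infinity. It therefore contributes nothing to $A$.

With $u=\tau/\sinh\tau$, so that $\rho^2=1-u^2$, elementary integration gives $\alpha=\rho/(2\tau)$ and
$$\Sigma_{400}=\tau\coth\tau,\qquad\rho^2\Sigma_{220}=\tfrac12(\tau\coth\tau-u^2),\qquad\rho^4\Sigma_{040}=\rho^2\Sigma_{220}-u^4(\tau\coth\tau-1).$$
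Using $u'/u=1/\tau-\coth\tau$, we find
$$4\alpha(3\Sigma_{400}-6\Sigma_{220}-\Sigma_{040})=-\Big(\frac1\rho+\operatorname{artanh}\rho+8\rho\Big)'-\frac1{\tau\rho}.$$
The right side tends to $-1$ at infinity. Also $1/\rho=\sqrt3/\tau+o(1)$ at $0$, and $\operatorname{artanh}\rho=\tau-\log\tau+o(1)$ at infinity. Integration now gives (3).

Finally, $\rho\le\min(1,\tau/\sqrt3)$, because $\tau^{-2}-\sinh^{-2}\tau\le\frac13$. So the integral in (3) is at least $-1-\log\sqrt3$, and $A<0$.

## 8. Resonant frequencies

Put $\chi(\theta)=\mathbb Ee^{i\theta P_n(\sigma)}=\prod_k\varphi(\sigma^k\theta)$.

**Proposition 10.** *If $\mathbb E\xi^4<\infty$ and $R=m^{3/2-4\varepsilon}$, then*
$$2\int_0^{T_m}g_m^{\rm hi}\,dt=c_*m^{-1/4}\int_{\theta_0}^\infty\theta^{-3/2}\operatorname{Re}\chi(\theta)\,d\theta+O^*(m^{-5/4}).$$

*Proof.* By Lemma 7 we may integrate over $\Omega$, where $\tau^2\lessapprox m^{-1/2}$. In this proof, $\approx$ means equality up to a factor $1+O^*(m^{-1/2})$.

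*Step 1: geometry.*

At $t=0$ we have $|v'_\perp|^2\approx m^3/12$ and $|v''_\perp|^2\approx m^5/180$. Expand $\mathbf o=m^{-1/2}v(0)$ in a Taylor series about $t$. Its component orthogonal to $e_0$ and $e_1$ is $\frac12m^{-1/2}t^2v''_\perp+O(\tau^3)$.

The functions $c_0,c_2,\nu^2$ and $\beta/m$ are even in $\tau$. Their derivatives on $[-1,1]$ are bounded uniformly in $m$. Hence, with $\gamma=1/(12\sqrt5)$,
$$c_0\approx\nu\approx1,\qquad c_2\approx\gamma\tau^2,\qquad1-\nu^2\approx\gamma^2\tau^4,\qquad\beta\approx m/\sqrt{15}.$$
By (11) and the identity $w_0=c_0U/\nu^2-c_1Y/\nu$, it follows that on $\Omega$
$$|b|^2=\gamma^2\tau^4U^2+Y^2+O^*(m^{-1/2})\lessapprox1,\qquad\frac{w_0}{|w|^2}\approx\frac1U.$$

*Step 2: the characteristic function.*

Put $\theta=U/\sqrt m$ and $W=e^{i\theta\xi}/\varphi(\theta)$. Then $\mathbb EW=1$ and
$$\|W-1\|_2=\psi(\theta)/|\varphi(\theta)|\lessapprox m^{-1/2}.$$
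Let $\ell(y)=\log(\varphi(\theta+y)/\varphi(\theta))$. By Cauchy–Schwarz, both
$$\mu:=\ell'(0)=i\,\mathbb E\,\xi(W-1)\qquad\text{and}\qquad\ell''(0)+1=-\mathbb E\,\xi^2(W-1)-\mu^2$$
are $O^*(m^{-1/2})$. Also $\ell'''=O(1)$ near $0$. Thus, for $|y|\lessapprox m^{-1/2}$,
$$\ell(y)=\mu y-\tfrac12y^2+O^*(m^{-3/2}),\qquad\ell'(y)=\mu-y+O^*(m^{-1}).$$
We have $a_k=\theta+b_k$, and $|b_k|\lessapprox m^{-1/2}$ by Lemma 7. Factors with $\sigma^k=-1$ are complex conjugated, so put $\mu_k=\operatorname{Re}\mu+i\sigma^k\operatorname{Im}\mu$. Then
$$\log\frac\Phi{\chi(\theta)}=\sum_k\mu_kb_k-\frac{|b|^2}2+O^*(m^{-1/2}),\qquad\frac{\dot\Phi}\Phi=\sum_k\mu_ke_2(k)-b\cdot e_2+O^*(m^{-1/2}).$$

Now $\sum b_k=0$ and $\sum e_2(k)=\sqrt m\,c_2\lessapprox1$. The alternating sums of $b_k$ and $e_2(k)$ are $O^*(m^{-1/2})$, by the bounds on their suprema and total variations. So both sums containing $\mu_k$ are $O^*(m^{-1/2})$. Since $b\cdot e_2=-Uc_2$, we obtain
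$$\dot\Phi=\chi(\theta)\,\gamma\tau^2U\,e^{-(\gamma^2\tau^4U^2+Y^2)/2}+O^*(m^{-1/2}).$$

*Step 3: integration.*

Insert this into (9), and bound the errors by the second estimate in (12). Up to $O^*(m^{-5/4})$, the quantity $2\int g_m^{\rm hi}$ equals
$$\frac1{\pi^2\sqrt{15}}\int_\Omega\gamma\tau^2e^{-(\gamma^2\tau^4U^2+Y^2)/2}\,e^{-U^2/(2R^2)}\operatorname{Re}\chi(U/\sqrt m)\,d\tau\,dU\,dY.$$
We may drop all conditions defining $\Omega$ except $\tau\ge0$ and $|U|\ge\theta_0\sqrt m$. The cost is negligible, because of the exponential factors and the bound $|\chi|\le e^{-m\psi^2/2}$.

The $Y$-integral is $\sqrt{2\pi}$, and
$$\int_0^\infty\gamma\tau^2e^{-\gamma^2\tau^4U^2/2}d\tau=2^{-5/4}\,\Gamma(3/4)\,\gamma^{-1/2}|U|^{-3/2}.$$
Counting both signs of $U$, we arrive at
$$c_*m^{-1/4}\int_{\theta_0}^\infty\theta^{-3/2}e^{-m\theta^2/(2R^2)}\operatorname{Re}\chi(\theta)\,d\theta.$$
By (10),
$$\int_{j\theta_0}^{(j+1)\theta_0}|\chi|\,d\theta\lesssim m^{-1/2}\quad\text{uniformly in }j.\tag{20}$$
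So removing the remaining cutoff costs
$$\lesssim m^{-3/4}\sum_{j\ge1}j^{-3/2}\min(1,mj^2/R^2)\lesssim(mR)^{-1/2}\lessapprox m^{-5/4}.\qquad∎$$

## 9. Proofs of the expansions

Let $s>2$ and take $\bar g=\sum_{1\le j<s/2-1}\bar g_j$. By (15), (16) and Lemma 9,
$$H_{m'}-H_m=O^*(m^{1-s/2}+\Delta)\qquad(m\le m'\le2m).$$
Summing dyadically gives $H_m=H_\infty+O^*(m^{1-s/2}+\Delta)$. Thus (14) becomes
$$D_m=2H_\infty+2\sum_{1\le j<s/2-1}\int_0^{T_m}(g_{m,j}-\bar g_j)+2\int_0^{T_m}g_m^{\rm hi}+O^*(m^{1-s/2}+\Delta).$$
The constant $2H_\infty$ equals $\lim D_m$, so it does not depend on $\varepsilon$, $s$ or $R$. We insert this formula into (7) and take $\varepsilon$ as small as required.

**The rate in Theorem 1(a).** We may assume $s\le4$. The sum over $j$ is then empty, and (12) gives the claim.

**Theorem 2.** For $s>4$ we have $s/2-1>5s/(4s+4)$ and $5/4>5s/(4s+4)$. By Lemma 9 and (19), the sums over $j$ for the two signs contribute $(A\kappa_4+B\kappa_3^2)/n+O(n^{-2})$. Proposition 10 contributes $\Lambda_n$. The remaining terms come from (1).

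**Theorem 3.** Take $R=m^s$ with $s$ arbitrarily large. Then $g_m^{\rm hi}$ is negligible by Lemma 7. Lemma 9 and Wilkins's expansion of $E_n$ give the result. Parity enters only through alternating sums, and these occur only multiplied by odd cumulants.

**Properties of $\Lambda_n$.** Estimate (20) gives $\Lambda_n=O(n^{-3/4})$. For a non-lattice law, each integral in (20) with $j\ge1$ is exponentially small, so $\Lambda_n=o(n^{-3/4})$ by dominated convergence. Under Cramér's condition, $\sup_{\theta\ge\theta_0}|\varphi|<1$, so $\Lambda_n$ is exponentially small.

In the lattice case,
$$\chi(\theta+2\pi/h)=\exp\Big(\frac{2\pi ix_0}{h}\sum_{k<m}\sigma^k\Big)\chi(\theta).$$
On $|\theta|\le\pi/h$ we have $|\chi|\le e^{-cm\theta^2}$ and $|\chi-e^{-m\theta^2/2}|\lesssim m|\theta|^3e^{-cm\theta^2}$. Over this interval, therefore, $\int\chi=\sqrt{2\pi/m}+O(1/m)$ and $\int|\theta\chi|=O(1/m)$. Summing the contributions of the peaks at $\theta=2\pi j/h$ gives (4). ∎

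## 10. Proof of Theorem 1(b)

For the density $|x|^{-3}\mathbf 1_{|x|\ge1}$ we have $\varphi'(\theta)=-2\int_1^\infty x^{-2}\sin(\theta x)\,dx$. Hence, near $0$ and for some real constant $c'$,
$$\log\varphi(\theta)=\theta^2\log|\theta|+O(\theta^2),\qquad(\log\varphi)'(\theta)=2\theta\log|\theta|+c'\theta+O(\theta^2).$$
In particular, $\psi(\theta)\ge|\theta|/2$ still holds near $0$. Sections 2–5 otherwise used finite variance in only two ways.

- Lemma 7 used $\psi(b_k)\le|b_k|$. This now holds up to a factor $\log m$ on the upper bound $m^{(\varepsilon-1)/2}$, and the spare factor $m^{\varepsilon/2}$ there absorbs it.
- We used $|\dot\Phi|\le1$ and $\|F_j\|_s\lesssim1$. Truncating the coefficients at $m$ shows that $\mathbb E|\eta\cdot x|\lessapprox|x|$ for all $x\in\mathbb R^m$. So both bounds hold with $\lessapprox$ and $s=1$.

Thus (12), (14) and (15) remain valid, with $\Delta=(mR)^{-1/4}$.

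For $|w|\le m^\varepsilon$, (8) and $e_2\cdot a=0$ give
$$-\log\Phi=|w|^2\big(\tfrac12\log L-\log|w|+O(1)\big),\qquad\frac{\dot\Phi}\Phi=2\sum_ke_2(k)a_k\log|a_k|+O(|w|^2L^{-1/2}).$$
By the same orthogonality, the last sum is homogeneous of degree one in $w$ and is $O(|w|)$. For $w=(\cos\omega,\sin\omega)$,
$$\int_0^{2\pi}\cos\omega\;a_k\log|a_k|\,d\omega=e_0(k)\Big(\frac\pi2\log\big(e_0(k)^2+e_1(k)^2\big)+c''\Big),$$
where $c''$ is an absolute constant. Rescale $w$ by $\sqrt{\log L}$ in (9), and use the bound $\Phi\le L^{-|w|^2/4}$ for dominated convergence. Uniformly in $0\le t\le 2T_m$, we get
$$g_m^{\rm lo}(t)=\frac{\beta\,(I_{m,t}+o(1))}{2\pi\log L},\qquad I_{m,t}=\sum_ke_0(k)e_2(k)\log\big(e_0(k)^2+e_1(k)^2\big)=O(1).$$

When $t\to0$ and $mt\to\infty$, we have $\beta\sim1/t$, and $e_j(k)$ is asymptotically $\sqrt{2t}\,e^{-kt}$ times the $j$-th Laguerre polynomial at $2kt$. The second Laguerre polynomial is orthogonal to affine functions, and its product with $e^{-y}$ is $\frac12(y^2e^{-y})''$. So $I_{m,t}$ tends to
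$$I=\frac12\int_0^\infty(y^2e^{-y})''\log\big(1+(y-1)^2\big)\,dy=\int_0^\infty y^2e^{-y}\,d\Big(\frac{y-1}{1+(y-1)^2}\Big).$$
The last measure is positive on $[0,2]$ and negative on $[2,\infty)$. The intervals $[\frac12,1]$, $[1,2]$, $[2,5]$ and $[5,\infty)$ contribute at least $0.06$, $0.18$, $-0.15$ and $-0.05$ respectively. Hence $I>0$.

Take $\bar g=0$. On $[T_m,2T_m]$ we have $g_m^{\rm lo}\sim I/(2\pi t\log(1/t))$. Summing (15) gives $H_m\sim\frac I{2\pi}\log\log m$. The other terms in (14) are bounded. By (1) and (7),
$$\mathbb EN_n-\frac2\pi\log n\sim\frac{2I}\pi\log\log n.\qquad∎$$
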